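\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}

\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\flip}{\mathrm{flip}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\ot}{\otimes}
\newcommand{\rh}{\hat{R}}
\newcommand{\gfrak}{\mathfrak{g}}
\newcommand{\Xf}{\mathfrak{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\coid}{B_{\bc,\bs}}
\newcommand{\Uhat}{\widehat{U^+}}
\newcommand{\Z}{\mathbb{Z}}
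\newcommand{\lr}[1]{{}_{#1}r}

\title[A short construction of the universal K-matrix]
{A short construction of the universal K-matrix for quantum symmetric pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Balagovi\'c and Kolb proved that quantum symmetric pair coideal subalgebras of finite type have a universal K-matrix. We give a short proof of their theorem, for all Satake diagrams and all parameters. The quasi K-matrix is defined by a linear recursion in the quantum shuffle algebra, where solvability is automatic. The coproduct formula holds because its two sides are intertwiners with the same leading term. The coideal property is the only result on quantum symmetric pairs which the proof takes from the literature.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
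\subsection{Background}
Let $\gfrak$ be a semisimple Lie algebra and let $U=U_q(\gfrak)$. To a Satake diagram $(X,\tau)$ and two families of parameters $\bc,\bs$, the work of G.~Letzter \cite{Let99} attaches a right coideal subalgebra $\coid$ of $U$. It quantizes the fixed Lie subalgebra of an involution of $\gfrak$. We use the conventions of S.~Kolb \cite{Kol14}.

A universal K-matrix does for the reflection equation what the universal R-matrix does for the Yang--Baxter equation. Let $\varphi$ be an involutive diagram automorphism of $U$, let $\rh$ be the braiding of finite-dimensional $U$-modules, and let $\rh^\varphi$ be the braiding with one factor twisted by $\varphi$. An invertible element $\cK$ of the completion $\sU$ of $U$ is a \emph{$\varphi$-universal K-matrix} for $\coid$ if
\begin{align}
  \cK\, b&=\varphi(b)\,\cK \qquad\text{for all } b\in\coid,\label{eq:K1}\\
  \Delta(\cK)&=(\cK\ot 1)\,\rh^\varphi\,(\cK\ot 1)\,\rh.\label{eq:K2}
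\end{align}
This notion is due to M.~Balagovi\'c and Kolb, who proved that such an element exists \cite[Corollary 9.6]{BK19}. Its essential factor is the quasi K-matrix $\Xf$, which H.~Bao and W.~Wang had discovered in type AIII \cite{BW18}.

\subsection{Earlier proofs}
The proof in \cite{BK19} has two long parts. The first builds $\Xf$ weight by weight from an overdetermined system of equations. It depends on \cite{BK15} for a bar involution on $\coid$ and for an identity now called the fundamental lemma of quantum symmetric pairs. That identity was checked case by case in finite type, and was proved in general in \cite{BW21} by means of canonical bases. The second part computes $\Delta(\Xf)$ by an induction with the Hopf pairing, after a study of the root vector factorization of the quasi R-matrix. A.~Appel and B.~Vlaar \cite{AV22} freed both parts from the bar involution and generalized them, keeping the same outline, see also \cite{Kol21}.

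A second construction of $\Xf$ is due to Kolb and M.~Yakimov, in \cite{KY20} for $X=\emptyset$ and in \cite{KY26} in general. It transports the quasi R-matrix along the inverse of the Letzter map, and it includes an elementary proof of the fundamental lemma. It requires the bijectivity of the Letzter map, the structure of quantum nilradicals and of a Heisenberg double, and the theorem that the resulting star product is short.

\subsection{Main result}
We prove the following form of the theorem of Balagovi\'c and Kolb. The notation is that of \cite{BK19} and is explained in Sections \ref{sec:prelim} and \ref{sec:QSP}.

\begin{thm}\label{thm:main}
Let $(X,\tau)$ be an admissible pair for $\gfrak$, let $\bc\in\cC$ and $\bs\in\cS$, and set $\varphi=\tau\tau_0$. There is a unique $\Xf\in\prod_{\mu\in Q^+}U^+_\mu$ with $\Xf_0=1$ such that the invertible element
\[
  \cK=\Xf\,\xi\,T_{w_X}^{-1}\,T_{w_0}^{-1}\in\sU
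\]
satisfies $b\,\cK=\cK\,\varphi(b)$ for all $b\in\coid$. This element satisfies \eqref{eq:K2} and the reflection equation
\begin{equation}\label{eq:RE}
  (\cK\ot 1)\,\rh^\varphi\,(\cK\ot 1)\,\rh=\rh\,(\cK\ot 1)\,\rh^\varphi\,(\cK\ot 1).
\end{equation}
\end{thm}

Further conditions on the parameters are imposed in \cite{BK19}. Under these conditions $\Xf$ intertwines the two bar involutions and $\cK$ satisfies \eqref{eq:K1}, see Corollaries \ref{cor:bar} and \ref{cor:K}. Thus we obtain exactly the elements constructed there. Without these conditions, $\varphi(\cK)$ is still a $\varphi$-universal K-matrix for $\coid$.

Three observations make the proof short.
\begin{enumerate}
\item The factor $\xi T_{w_X}^{-1}T_{w_0}^{-1}$ of $\cK$ determines an automorphism $\Phi$ of $U$. Applying $\Phi$ to a single commutator proves the fundamental lemma (Lemma \ref{lem:GH}).
\item In the quantum shuffle algebra, one half of the equations for $\Xf$ has a unique solution for trivial reasons. This uniqueness gives the other half of the equations, and it also deals with the Serre relations (Propositions \ref{prop:X} and \ref{prop:Serre}).
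\item A nonzero $\coid$-linear endomorphism of a finite-dimensional $U$-module cannot strictly raise weights (Lemma \ref{lem:rigid}). Hence \eqref{eq:K2} needs to be checked only on leading terms. The formula for $\Delta(\Xf)$ is then a by-product.
\end{enumerate}
We use no presentation or basis of $\coid$, no bar involution, no Letzter map, and no list of Satake diagrams.

Several ingredients are not new. The form of $\cK$, the two sets of equations for $\Xf$, and the plan of testing a functional on the free algebra against the Serre elements come from \cite{BW18} and \cite{BK19}. Lemma \ref{lem:Phi} recasts the calculation behind \cite[Theorem 7.5]{BK19}, and Step 2 of Proposition \ref{prop:Serre} is a shorter form of \cite[Lemma 6.4]{BK19}. Both are proved in full here. The map $\Phi^{-1}$ is a normalization of the quantum involution of \cite{Let99}, \cite{Kol14}, and the description of $\Xf$ without a bar involution goes back to \cite{KY20} and \cite{AV22}. Deducing braid-type relations from the uniqueness of an intertwiner is a classical device for quantum affine algebras \cite{Jim86}, \cite{DM03}. There uniqueness comes from irreducibility, which fails in our setting and is replaced by observation (3).

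\subsection{Organization}
Section \ref{sec:prelim} states the standard facts on $U$ which we use. Section \ref{sec:QSP} introduces $\coid$ and $\Phi$. The quasi K-matrix is constructed in Section \ref{sec:quasiK}, by an argument which also covers Kac--Moody algebras. Section \ref{sec:coproduct} completes the proof of Theorem \ref{thm:main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries on quantum groups}\label{sec:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Everything in this section is classical and makes no reference to symmetric pairs.

\subsection{The algebra $U$ and its completion}
Let $(a_{ij})_{i,j\in I}$ be the Cartan matrix of $\gfrak$. Write $\alpha_i$ and $h_i$ for the simple roots and coroots, $Q\subseteq P$ for the root and weight lattices, and $Q^+=\sum_i\mathbb{N}_0\alpha_i$. The invariant form is given by $(\alpha_i,\alpha_j)=\epsilon_ia_{ij}$, and $q_i=q^{\epsilon_i}$. The ground field is $\Bbbk=\mathbb{K}(q^{1/d})$, where $\mathbb{K}$ has characteristic zero and $(P,P)\subseteq\frac1d\Z$.

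The algebra $U$ has generators $E_i,F_i,K_h$ as in \cite[3.1.1]{Lus94}. Put $K_i=K_{\epsilon_ih_i}$, and $K_\mu=\prod_iK_i^{n_i}$ for $\mu=\sum_in_i\alpha_i$. The $K_h$ are group-like and
\[
  \Delta(E_i)=E_i\ot1+K_i\ot E_i,\qquad \Delta(F_i)=F_i\ot K_i^{-1}+1\ot F_i.
\]
The $E_i$ generate $U^+=\bigoplus_\mu U^+_\mu$ and the $F_i$ generate $U^-=\bigoplus_\mu U^-_{-\mu}$.

By a \emph{module} we mean a finite-dimensional $U$-module of type 1. An element of $\sU$ is a family of linear maps $x_M\colon M\to M$, one for each module, which is natural in $M$. Its coproduct is the family $\Delta(x)=(x_{M\ot N})$. Identities involving $\Delta$ are understood as identities of operators on all $M\ot N$. Both $U$ and $\Uhat=\prod_{\mu\in Q^+}U^+_\mu$ embed into $\sU$, by \cite[5.11]{Jan96}. A function on $P$ gives an element of $\sU$ which acts by a scalar on each weight space.

\subsection{Skew derivations and the quantum shuffle algebra}\label{sec:shuffle}
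Give a word $i_1\dots i_n$ in the alphabet $I$ the weight $\alpha_{i_1}+\dots+\alpha_{i_n}$. Let $\cF=\prod_{\mu\in Q^+}\cF_\mu$ be the space of all formal sums $x=\sum_w\langle w,x\rangle\,w$ of words, and extend $\langle\,\cdot\,,x\rangle$ linearly. The coefficient of the empty word is the \emph{constant term} of $x$.

The product in $\cF$ of two words $v$ and $w$ is the sum of their shuffles, where a shuffle receives a factor $q^{(\alpha_i,\alpha_j)}$ each time a letter $j$ of $w$ is placed before a letter $i$ of $v$. This product is associative, and reversal of words is an antiautomorphism.

Let $\lr{i}$ remove the first letter of a word if that letter is $i$, and send all other words to zero. Define $r_i$ in the same way with the last letter. Then $r_i$ commutes with $\lr{j}$ for all $i,j$. If $\chi_i$ denotes multiplication by $q^{(\alpha_i,\mu)}$ on $\cF_\mu$, then
\begin{equation}\label{eq:Leibniz}
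  \lr{i}(xy)=\lr{i}(x)\,y+\chi_i(x)\,\lr{i}(y),\qquad
  r_i(xy)=r_i(x)\,\chi_i(y)+x\,r_i(y).
\end{equation}

Sending $E_i$ to the one-letter word $i$ identifies $\Uhat$ with a subalgebra of $\cF$. An element $x\in\cF_\mu$ belongs to $U^+_\mu$ if and only if
\begin{equation}\label{eq:criterion}
  \langle v\,S_{ij}\,w,\,x\rangle=0\qquad\text{for all words $v,w$ and all $i\ne j$.}
\end{equation}
Here words in the first argument are concatenated, and
\[
  S_{ij}=\sum_{n=0}^{1-a_{ij}}(-1)^n\begin{bmatrix}1-a_{ij}\\ n\end{bmatrix}_{q_i} i^{\,1-a_{ij}-n}\,j\,i^{\,n}.
\]
See \cite{Ros98} and \cite[Section 2]{Lec04}. These statements just express the nondegeneracy of the standard pairing of $U^-_{-\mu}$ with $U^+_\mu$. Indeed, up to a nonzero factor depending only on $\mu$, the pairing of $F_{i_1}\cdots F_{i_n}$ with $x$ is $\langle i_1\dots i_n,x\rangle$.

By \eqref{eq:Leibniz}, the maps $r_i$ and $\lr{i}$ restrict to Lusztig's skew derivations on $U^+$. Hence \cite[3.1.6]{Lus94} gives
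\begin{equation}\label{eq:commutator}
  (q_i-q_i^{-1})\,[x,F_i]=r_i(x)K_i-K_i^{-1}\,\lr{i}(x)\qquad\text{for all }x\in\Uhat.
\end{equation}

\subsection{The braid group action}
Let $T_i\in\sU$ be the operator $T''_{i,1}$ of \cite[5.2.1]{Lus94}. For $w$ in the Weyl group, $T_w$ is the product of the $T_i$ along a reduced expression. It maps $M_\lambda$ to $M_{w\lambda}$. Conjugation by $T_w$ is an automorphism of $U$, also denoted by $T_w$. One has $T_k(E_i)=E_i$ if $a_{ki}=0$. If $w\alpha_i>0$, then $T_w(E_i)$ and $T_{w^{-1}}^{-1}(E_i)$ lie in $U^+$ \cite[40.1.2]{Lus94}. For $x\in U^+$ one has, by \cite[38.1.6]{Lus94},
\begin{equation}\label{eq:kernel}
  r_k(x)=0\iff T_k^{-1}(x)\in U^+,\qquad \lr{k}(x)=0\iff T_k(x)\in U^+.
\end{equation}

Let $w_0$ be the longest element and let $\tau_0=-w_0$ be the associated diagram automorphism. By \cite[8.20]{Jan96}, the automorphism $\tw=T_{w_0}^{-1}\circ\tau_0$ of $U$ is given by
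\begin{equation}\label{eq:tw}
  \tw(E_i)=-K_i^{-1}F_i,\qquad \tw(F_i)=-E_iK_i,\qquad \tw(K_h)=K_{-h}.
\end{equation}
It commutes with diagram automorphisms. It also commutes with every $T_i$, because $T_{w_0}T_i=T_{\tau_0(i)}T_{w_0}$.

For $X\subseteq I$ let $\cM_X$ be the subalgebra generated by the $E_k,F_k,K_k^{\pm1}$ with $k\in X$, and let $\cM_X^+=\cM_X\cap U^+$. We write $Q_X$, $Q_X^+$, $W_X$ and $w_X$ for the corresponding root lattice, positive cone, Weyl group and longest element. The half sums of the positive roots and coroots of $X$ are $\rho_X$ and $\rho_X^\vee$.

\subsection{The braiding}
For a linear map $f\colon P\to P$ let $\kappa^f$ act on $M_\mu\ot N_\nu$ by $q^{(f(\mu),\nu)}$, and put $\kappa=\kappa^{\id}$. Let $R=\sum_{\mu\in Q^+}R_\mu$, with $R_\mu\in U^-_{-\mu}\ot U^+_\mu$, be the quasi R-matrix \cite[4.1.2]{Lus94}. Then
\[
  \rh=R\,\kappa^{-1}\,\flip\colon M\ot N\to N\ot M
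\]
is an isomorphism of modules \cite[32.1.5]{Lus94}. By naturality, $\rh$ commutes with $\Delta(x)$ for every $x\in\sU$. With $R_X=\sum_{\mu\in Q_X^+}R_\mu$, the formula of Kirillov--Reshetikhin and Levendorski\u{\i}--Soibelman \cite{KR90}, \cite{LS90} reads
\begin{equation}\label{eq:DeltaT}
  \Delta(T_{w_X})=(T_{w_X}\ot T_{w_X})\,R_X^{-1},\qquad
  \Delta(T_{w_0})=(T_{w_0}\ot T_{w_0})\,R^{-1}.
\end{equation}
The normalization is that of the rank one case \cite[5.3.4]{Lus94}.

Let $\varphi$ be an involutive diagram automorphism, and let $M^\varphi$ denote $M$ with $u\in U$ acting as $\varphi(u)$. One has $(\varphi\ot\varphi)(R)=R$. Hence the braiding of $M^\varphi\ot N^\varphi$ is the same linear map as that of $M\ot N$. The braidings of $M^\varphi\ot N$ and of $M\ot N^\varphi$ are both given by
\[
  \rh^\varphi=(\varphi\ot\id)(R)\,\kappa^{-\varphi}\,\flip.
\]

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
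\section{Quantum symmetric pairs}\label{sec:QSP}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
After defining $\coid$ we introduce the automorphism $\Phi$. We then use it to prove the two identities on which the construction of $\Xf$ rests.

\subsection{The coideal subalgebra $\coid$}
An \emph{admissible pair} consists of a subset $X\subseteq I$ and an involutive diagram automorphism $\tau$, preserving $X$ and the invariant form, such that $\tau=-w_X$ on $Q_X$ and
\begin{equation}\label{eq:admissible}
  \alpha_i(\rho_X^\vee)\in\Z\qquad\text{if $i\notin X$ and $\tau(i)=i$.}
\end{equation}
Fix such a pair. The map $\Theta=-w_X\tau$ is an isometric involution of $P$. Its fixed lattice $Q^\Theta\subseteq Q$ contains $Q_X$, and $-\Theta\alpha_i\in\alpha_{\tau(i)}+Q_X^+$ for $i\notin X$. The element $w_X\alpha_i-\alpha_i\in Q_X$ equals its image $w_X\alpha_{\tau(i)}-\alpha_{\tau(i)}$ under $\Theta$. In other words,
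\begin{equation}\label{eq:diff}
  \alpha_i-\alpha_{\tau(i)}\in Q^\Theta\qquad\text{for all }i\in I.
\end{equation}

Fix $s\colon I\to\mathbb{K}^\times$ with $s(i)=1$ if $i\in X$ or $\tau(i)=i$, and with $s(i)=(-1)^{\alpha_i(2\rho_X^\vee)}s(\tau(i))$ for all $i\notin X$. Let $I_{ns}=\{i\in I\mid\Theta\alpha_i=-\alpha_i\}$. This is the set of $\tau$-fixed nodes which are orthogonal to $X$. The parameter sets are
\begin{align*}
 \cC&=\{\bc\in(\Bbbk^\times)^{I\setminus X}\mid c_i=c_{\tau(i)}\text{ if }(\alpha_i,\Theta\alpha_i)=0\},\\
 \cS&=\{\bs\in\Bbbk^{I\setminus X}\mid \text{if $s_j\ne0$, then $j\in I_{ns}$ and $a_{ij}$ is even for all $i\in I_{ns}$}\}.
\end{align*}
Fix $\bc\in\cC$ and $\bs\in\cS$. For $i\notin X$ put
\[
  \gamma_i=c_i\,s(\tau(i)),\qquad Y_i=-\gamma_i\,T_{w_X}(E_{\tau(i)})K_i^{-1},\qquad B_i=F_i+Y_i+s_iK_i^{-1}.
\]
For $i\in X$ put $\gamma_i=1$ and $B_i=F_i$. The algebra $\coid$ is generated by the $B_i$ for $i\in I$, the $E_k$ for $k\in X$, and the $K_\lambda$ for $\lambda\in Q^\Theta$. It is a right coideal \cite[Proposition 5.2]{Kol14}:
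\begin{equation}\label{eq:coideal}
  \Delta(\coid)\subseteq\coid\ot U.
\end{equation}

\subsection{The automorphism $\Phi$}
Let $\xi$ be any nowhere vanishing function on $P$ such that
\begin{equation}\label{eq:xi}
  \xi(\mu+\nu)=\xi(\mu)\,\xi(\nu)\,q^{-(\mu,\nu+\Theta\nu)},\qquad
  \xi(\alpha_i)=\gamma_i\,q^{-(\alpha_i,\Theta\alpha_i)}.
\end{equation}
One may take $\xi(\lambda)=\zeta(\lambda)q^{-(\lambda,\lambda+\Theta\lambda)/2}$ for a character $\zeta$ of $P$ with suitable values on the simple roots. This is the choice in \cite[(8.1)]{BK19}. As in that paper, it may require a finite extension of $\Bbbk$, over which modules are then taken. The values of $\xi$ on $Q$ are determined by \eqref{eq:xi} and lie in $\Bbbk$.

From \eqref{eq:xi} we read off $\xi(-\alpha_i)=\gamma_i^{-1}q_i^{-2}$ and
\begin{equation}\label{eq:Adxi}
  \Delta(\xi)=(\xi\ot\xi)\,\kappa^{-1}\kappa^{-\Theta},\qquad
  \Ad(\xi)(u):=\xi u\xi^{-1}=\xi(\nu)\,u\,K_{\nu+\Theta\nu}^{-1}
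\end{equation}
for $u\in U$ of weight $\nu$. For $k\in X$ and $n\in\Z$ we also get $\xi(\lambda-n\alpha_k)=\xi(\lambda)\,q_k^{2n(\lambda(h_k)-n)}$. Taking $n=\lambda(h_k)$ shows that $\xi$ is $W_X$-invariant.

From now on let $\varphi=\tau\tau_0$. This is an involution, as $\tau$ commutes with $w_0$. Define $J=\xi\,T_{w_X}^{-1}\,T_{w_0}^{-1}\in\sU$ and $\Phi(u)=J\varphi(u)J^{-1}$. Thus $\Phi$ is the automorphism of $U$ given by
\begin{equation}\label{eq:Phi}
  \Phi=\Ad(\xi)\circ\Phi_0,\qquad \Phi_0=T_{w_X}^{-1}\circ\tw\circ\tau.
\end{equation}
It sends elements of weight $\nu$ to elements of weight $\Theta\nu$, and $\Phi(K_\nu)=K_{\Theta\nu}$.

\begin{lem}\label{lem:Phi}
The map $\Phi$ is the identity on $\cM_X$. For $i\notin X$ one has
\[
  \Phi(Y_i)=F_i,\qquad \Phi(F_i)=-\xi(\alpha_{\tau(i)})\,T_{w_X}^{-1}(E_{\tau(i)})\,K_i.
\]
\end{lem}
\begin{proof}
The three factors of $\Phi_0$ commute. Formula \eqref{eq:tw} for the root system of $X$ shows that $T_{w_X}^{-1}\circ\tau=\tw$ on $\cM_X$, so $\Phi_0=\tw^2$ there. For $k\in X$ and $i\notin X$ we therefore obtain
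\begin{align*}
  \Phi_0(E_k)&=q_k^2E_kK_k^2, & \Phi_0(F_k)&=q_k^2F_kK_k^{-2},\\
  \Phi_0(Y_i)&=\gamma_i\,q_i^2\,F_iK_{\alpha_i+\Theta\alpha_i}^{-1}, &
  \Phi_0(F_i)&=-T_{w_X}^{-1}(E_{\tau(i)})K_{\Theta\alpha_i}^{-1}.
\end{align*}
Now apply \eqref{eq:Adxi}. In the last case use $\xi(w_X\alpha_{\tau(i)})=\xi(\alpha_{\tau(i)})$.
\end{proof}

\subsection{Two identities}
For $i\in X$ put $G_i=H_i=0$. For $i\notin X$ define elements of $U^+$ by
\begin{equation}\label{eq:GH}
\begin{aligned}
  G_i&=(q_i-q_i^{-1})\big(\xi(\alpha_i)\,T_{w_X}(E_{\tau(i)})-s_i\big),\\
  H_i&=(q_i-q_i^{-1})\big(\xi(\alpha_{\tau(i)})\,T_{w_X}^{-1}(E_{\tau(i)})-s_i\big).
\end{aligned}
\end{equation}
Recall that $\Theta\alpha_i=-\alpha_i$ if $s_i\ne0$. By Lemma \ref{lem:Phi} we have, for all $i\in I$,
\begin{equation}\label{eq:BGH}
  B_i=F_i-\frac{K_i^{-1}G_i}{q_i-q_i^{-1}},\qquad \Phi(B_i)=F_i-\frac{H_iK_i}{q_i-q_i^{-1}}.
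\end{equation}

\begin{lem}\label{lem:GH}
Let $i,j\in I$ and $k\in X$.
\begin{enumerate}
\item $G_jE_k=q^{(\alpha_j,\alpha_k)}E_kG_j$.
\item $r_i(G_j)=\lr{j}(H_i)$. This element lies in $\cM_X^+$, and it is zero unless $j=\tau(i)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We may assume $j\notin X$. Since $E_k$ commutes with $F_j$ and is fixed by $\Phi$, it commutes with $Y_j=\Phi^{-1}(F_j)$. It also commutes with $s_jK_j^{-1}$, and hence with $K_j^{-1}G_j$.

(2) For $l\notin X$ and $w\in W_X$ the elements $T_w^{\pm1}(E_l)$ lie in $U^+$. By \eqref{eq:kernel}, both sides therefore vanish if $i$ or $j$ belongs to $X$.

Let $i,j\notin X$. Let $G$ and $H$ be $G_j$ and $H_i$ with their constant terms removed. They have weights $-\Theta\alpha_j\in\alpha_{\tau(j)}+Q_X^+$ and $-\Theta\alpha_i\in\alpha_{\tau(i)}+Q_X^+$. So both sides vanish unless $j=\tau(i)$, which we now assume. Then $q_i=q_j$, and $r_i(G)$, $\lr{i}(G)$, $r_j(H)$, $\lr{j}(H)$ lie in $\cM_X^+$ for weight reasons. Lemma \ref{lem:Phi} says that
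\[
  \Phi(G)=-(q_i-q_i^{-1})K_{\Theta\alpha_j}F_j,\qquad \Phi(F_i)=-(q_i-q_i^{-1})^{-1}HK_i.
\]
As $HK_{\Theta\alpha_j}=q^{(\alpha_i,\alpha_j)}K_{\Theta\alpha_j}H$ and $K_iF_j=q^{-(\alpha_i,\alpha_j)}F_jK_i$, it follows that
\[
  \Phi([G,F_i])=[K_{\Theta\alpha_j}F_j,\,HK_i]=-K_{\Theta\alpha_j}\,[H,F_j]\,K_i.
\]
Expand the outer terms by \eqref{eq:commutator}, using that $\Phi$ fixes $\cM_X$. With $\beta=\Theta\alpha_j-\alpha_j$ this gives
\[
  r_i(G)K_{\Theta\alpha_i}-K_{\Theta\alpha_i}^{-1}\,\lr{i}(G)
  =K_\beta\,\lr{j}(H)K_i-K_{\Theta\alpha_j}\,r_j(H)K_jK_i.
\]
By \eqref{eq:diff} we have $\beta=\Theta\alpha_i-\alpha_i$. Hence the four terms lie in $U^+K_\lambda$ for $\lambda=\Theta\alpha_i$, $-\Theta\alpha_i$, $\Theta\alpha_i$ and $\Theta\alpha_i+2\alpha_j$, respectively. By the triangular decomposition the first and third terms are equal. Finally, $K_\beta$ commutes with $\cM_X$ because $\Theta\beta=-\beta$. Thus $r_i(G)=\lr{j}(H)$.
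\end{proof}

\begin{rema}
For $j=\tau(i)\notin X$, part (2) reads $r_i(T_{w_X}(E_i))=\lr{\tau(i)}(T_{w_X}^{-1}(E_{\tau(i)}))$. This is the fundamental lemma \cite[Conjecture 2.7]{BK15}, previously proved in \cite{BW21} and \cite{KY26}.
\end{rema}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The quasi K-matrix $\Xf$}\label{sec:quasiK}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We look for $\Xf\in\Uhat$ with $b\,\Xf=\Xf\,\Phi(b)$ for all $b\in\coid$. By \eqref{eq:commutator} and \eqref{eq:BGH}, every $x\in\Uhat$ satisfies
\begin{equation}\label{eq:translate}
  (q_i-q_i^{-1})\big(x\,\Phi(B_i)-B_i\,x\big)=\big(r_i(x)-xH_i\big)K_i-K_i^{-1}\big(\lr{i}(x)-G_ix\big).
\end{equation}
We define $\Xf$ in the larger algebra $\cF$ by the vanishing of the last bracket, and derive everything else from this.

\subsection{A recursion in the shuffle algebra}
Consider the system
\begin{equation}\label{eq:system}
  \lr{j}(x)=G_j\,x\qquad\text{for all }j\in I
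\end{equation}
for $x\in\cF$. It says that $\langle jw,x\rangle=\langle w,G_jx\rangle$ for all $j$ and all words $w$. The right hand side involves only coefficients of $x$ at words shorter than $jw$. Hence \emph{\eqref{eq:system} has exactly one solution with any given constant term}. In particular, a solution with constant term $0$ is zero. Let $\Xf=\sum_\mu\Xf_\mu\in\cF$ be the solution with constant term $1$.

\begin{prop}\label{prop:X}
The element $\Xf$ has the following properties.
\begin{enumerate}
\item If $\Xf_\mu\ne0$, then $\Theta\mu=-\mu$, and so $\mu$ is orthogonal to $Q^\Theta$.
\item $\Xf$ commutes with $\cM_X^+$.
\item $r_i(\Xf)=\Xf H_i$ for all $i\in I$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) By \eqref{eq:system} and induction on the height, $\mu$ is a sum of weights of the form $\alpha_j-\Theta\alpha_j$, or $\alpha_j$ with $s_j\neq 0$. Each of these is negated by $\Theta$.

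(2) Let $k\in X$ and $C=E_k\Xf-\Xf E_k$. By (1) we have $\chi_k(\Xf)=\Xf$. Hence \eqref{eq:Leibniz} and Lemma \ref{lem:GH}(1) give
\[
  \lr{j}(C)=\delta_{jk}\big(\Xf-\chi_k(\Xf)\big)+q^{(\alpha_j,\alpha_k)}E_kG_j\Xf-G_j\Xf E_k=G_jC.
\]
The constant term of $C$ is $0$, so $C=0$.

(3) Let $D=r_i(\Xf)-\Xf H_i$. Since $\lr{j}$ commutes with $r_i$, we have
\[
  \lr{j}(D)=r_i(G_j\Xf)-\lr{j}(\Xf H_i)=G_jD+r_i(G_j)\,\chi_i(\Xf)-\chi_j(\Xf)\,\lr{j}(H_i).
\]
By Lemma \ref{lem:GH}(2) the last two terms vanish unless $j=\tau(i)$. In that case $\chi_i(\Xf)=\chi_j(\Xf)$ by (1) and \eqref{eq:diff}, and this element commutes with $\cM_X^+$ by (2). So the two terms cancel, again by Lemma \ref{lem:GH}(2). Thus $D$ solves \eqref{eq:system}. The constant term of $r_i(\Xf)$ is $\langle i,\Xf\rangle$, which is the common constant term of $G_i$ and $H_i$. Hence $D$ has constant term $0$, and $D=0$.
\end{proof}

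\subsection{The Serre relations}
To see that $\Xf$ lies in $\Uhat$ we use the uniqueness of solutions once more.

\begin{prop}\label{prop:Serre}
One has $\Xf_\mu\in U^+_\mu$ for all $\mu\in Q^+$.
\end{prop}
\begin{proof}
Suppose not, and choose a counterexample $\mu$ of minimal height.

\emph{Step 1.} By \eqref{eq:system}, Proposition \ref{prop:X}(3) and minimality, all $\lr{l}(\Xf_\mu)$ and all $r_l(\Xf_\mu)$ lie in $U^+$. So $\Xf_\mu$ satisfies \eqref{eq:criterion} whenever $v$ or $w$ is nonempty. Hence there are $i\ne j$ with
\begin{equation}\label{eq:bad}
  \langle S_{ij},\Xf\rangle\ne0,\qquad \mu=(1-a_{ij})\alpha_i+\alpha_j.
\end{equation}

\emph{Step 2.} By Proposition \ref{prop:X}(1) the weight $\mu$ is orthogonal to $Q_X$, and $\tau\mu=-\Theta\mu=\mu$. As $\mu(h_i)=2-a_{ij}\ne0$, we have $i\notin X$. Suppose that $j\in X$. Then $\tau(i)=i$ and
\[
  0=\mu(\rho_X^\vee)=(1-a_{ij})\,\alpha_i(\rho_X^\vee)+1.
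\]
By \eqref{eq:admissible} this forces $a_{ij}=0$, and then $\mu(h_j)=2\neq 0$, a contradiction. So $i,j\notin X$. Both $\alpha_i$ and $\alpha_j$ pair nonpositively with the simple roots of $X$, and $\mu$ is orthogonal to these roots. Therefore $\alpha_i$ and $\alpha_j$ are orthogonal to $Q_X$. Moreover, $\tau\mu=\mu$ means that $\tau$ either fixes $i$ and $j$, or exchanges them with $a_{ij}=0$. In particular, for these two indices the maps $T_{w_X}^{\pm1}$ can be omitted from \eqref{eq:GH}.

\emph{Step 3.} Discarding all words which contain a letter other than $i,j$ is a homomorphism from $\cF$ onto the shuffle algebra on $\{i,j\}$. Let $x$ be the image of $\Xf$. It is the only element of that algebra with constant term $1$ such that
\begin{equation}\label{eq:two}
  \lr{i}(x)=G_ix,\qquad \lr{j}(x)=G_jx.
\end{equation}
We define a linear involution $\eta$ such that $\eta(x)$ also solves \eqref{eq:two}.
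\begin{enumerate}
\item[(a)] If $\tau(i)=j$ and $a_{ij}=0$, let $\eta$ be the automorphism which exchanges the two letters. Here $s_i=s_j=0$, $s(i)=s(j)$, and $c_i=c_j$ because $\bc\in\cC$. So $\eta$ exchanges $G_i$ and $G_j$, and hence the two equations.
\item[(b)] If $\tau$ fixes $i,j$ and $s_j=0$, let $\eta$ be the automorphism which changes the sign of the letter $j$. It fixes $G_i$ and commutes with $\lr{i}$. It negates $G_j$ and anticommutes with $\lr{j}$.
\item[(c)] If $\tau$ fixes $i,j$ and $s_j\ne0$, let $\eta$ be the reversal of words. For $l\in\{i,j\}$ we have $H_l=G_l\in\Bbbk E_l+\Bbbk$. So Proposition \ref{prop:X}(3) gives $\lr{l}(\eta(x))=\eta(r_l(x))=\eta(xG_l)=G_l\,\eta(x)$.
\end{enumerate}
In each case $\eta(x)=x$ by uniqueness. In each case we also have $\eta(S_{ij})=-S_{ij}$. In (c) this holds because $i\in I_{ns}$ and $\bs\in\cS$, so that $a_{ij}$ is even. Hence
\[
  \langle S_{ij},x\rangle=\langle\eta(S_{ij}),\eta(x)\rangle=-\langle S_{ij},x\rangle,
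\]
which contradicts \eqref{eq:bad}.
\end{proof}

\subsection{The intertwining property}
The two propositions combine to give the quasi K-matrix.

\begin{thm}\label{thm:X}
The element $\Xf$ is the only element of $\Uhat$ with constant term $1$ such that
\begin{equation}\label{eq:intertwine}
  b\,\Xf=\Xf\,\Phi(b)\qquad\text{for all }b\in\coid.
\end{equation}
\end{thm}
\begin{proof}
By Proposition \ref{prop:Serre} we have $\Xf\in\Uhat$. For $b=B_i$, relation \eqref{eq:intertwine} follows from \eqref{eq:translate}, \eqref{eq:system} and Proposition \ref{prop:X}(3). The remaining generators $K_\lambda$ and $E_k$ are fixed by $\Phi$, and they commute with $\Xf$ by Proposition \ref{prop:X}(1) and (2). Conversely, let $x\in\Uhat$ satisfy \eqref{eq:intertwine}. The triangular decomposition, applied to each weight component of \eqref{eq:translate}, shows that $x$ solves \eqref{eq:system}. This proves uniqueness.
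\end{proof}

The rest of this section compares Theorem \ref{thm:X} with \cite{BK19} and is not needed for Theorem \ref{thm:main}. The bar involution of $U$ is the $\mathbb{K}$-algebra automorphism which fixes all $E_i,F_i$ and inverts $q^{1/d}$ and all $K_h$. The parameters allowed in \cite[Section 5.4]{BK19} satisfy
\begin{equation}\label{eq:barparam}
  c_{\tau(i)}=q^{(\alpha_i,\Theta\alpha_i-2\rho_X)}\,\overline{c_i},\qquad \overline{s_i}=s_i\qquad\text{for all }i\notin X.
\end{equation}

\begin{cor}\label{cor:bar}
Assume \eqref{eq:barparam}. Then $\overline{b}^B:=\overline{\Phi(b)}$ defines an involutive $\mathbb{K}$-algebra automorphism of $\coid$. It fixes all $B_i$, and it agrees with the bar involution of $U$ on $\cM_X$ and on the $K_\lambda$ with $\lambda\in Q^\Theta$. Relation \eqref{eq:intertwine} is equivalent to $\overline{b}^B\,\Xf=\Xf\,\overline{b}$ for all $b\in\coid$.
\end{cor}
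\begin{proof}
For $u\in U$ of weight $\nu$ one has $\overline{T_k(u)}=(-q_k)^{-\nu(h_k)}\,T_k^{-1}(\overline{u})$ by \cite[37.2.4]{Lus94}. Applying this along a reduced expression of $w_X$ gives
\[
  \overline{Y_i}=-\overline{c_i}\,s(i)\,q^{-(\alpha_i,2\rho_X)}\,T_{w_X}^{-1}(E_{\tau(i)})K_i .
\]
By \eqref{eq:barparam} and Lemma \ref{lem:Phi} this is $\Phi(F_i)$, and so $\Phi(B_i)=\overline{B_i}$. The claims on $b\mapsto\overline{b}^B$ can now be read off on generators. They imply $\Phi(\overline{b}^B)=\overline{b}$, and it remains to substitute $\overline{b}^B$ for $b$ in \eqref{eq:intertwine}.
\end{proof}

\begin{rema}
Let $\gfrak$ be a symmetrizable Kac--Moody algebra, let $X$ be of finite type, and let $U=U_q([\gfrak,\gfrak])$. Define $\tw$ by \eqref{eq:tw}. On an element $u$ of weight $\nu$ it is given by $\tw(u)=(-1)^{\mathrm{ht}(\nu)}q^{(\nu,\nu+2\rho)/2}\omega(u)K_\nu^{-1}$, where $\omega$ is the involution of \cite[3.1.3]{Lus94} and $(\rho,\alpha_i)=\epsilon_i$. So $\tw$ still commutes with the $T_i$, by \cite[37.2.4]{Lus94}. Define $\xi$ on $Q$ by \eqref{eq:xi}, $\Ad(\xi)$ by the last expression in \eqref{eq:Adxi}, and $\Phi$ by \eqref{eq:Phi}. Criterion \eqref{eq:criterion} remains true by \cite[33.1.5]{Lus94}. All proofs in Sections \ref{sec:QSP} and \ref{sec:quasiK} then apply unchanged. This recovers the Kac--Moody results \cite[Theorems 6.10 and 7.5]{BK19}, the second of which is \eqref{eq:intertwine} with \eqref{eq:Phi} written out.
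\end{rema}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The coproduct of the universal K-matrix $\cK$}\label{sec:coproduct}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
In this section $\gfrak$ is again of finite type. We show that the quotient of the two sides of \eqref{eq:K2} commutes with $\coid$ and has leading term $1$, and that this forces it to be $1$.

\subsection{Raising operators}
An endomorphism of a module $V$ has weight $\mu$ if it maps each $V_\lambda$ to $V_{\lambda+\mu}$. Call it \emph{raising} if it is a sum of endomorphisms with weights in $Q^+\setminus\{0\}$. The raising operators form a nilpotent ideal in the algebra spanned by the endomorphisms with weights in $Q^+$.

\begin{lem}\label{lem:rigid}
If a raising operator $z$ on a module $V$ commutes with all $B_i$, then $z=0$.
\end{lem}
\begin{proof}
Otherwise let $z_\mu$ be a nonzero weight component of $z$ of minimal height. All weights of $B_i-F_i$ lie in $Q^+$. So the component of weight $\mu-\alpha_i$ of $[B_i,z]=0$ is $[F_i,z_\mu]=0$. Now $\End(V)\cong V\ot V^*$ is a finite-dimensional module on which $F_i$ acts by $y\mapsto[F_i,y]K_i$. Thus $z_\mu$ is a lowest weight vector, and $(\mu,\alpha_i)\le0$ for all $i$. As $\mu\in Q^+$, this gives $(\mu,\mu)\le0$, which is impossible for $\mu\ne0$.
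\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $\cK=\Xf J$. It is invertible because $\Xf_0=1$. Since $\Phi(b)J=J\varphi(b)$, the relation $b\,\cK=\cK\,\varphi(b)$ is the same as \eqref{eq:intertwine}. So the first assertion is Theorem \ref{thm:X}. It says that $\cK\colon M^\varphi\to M$ is $\coid$-linear for every module $M$.

Fix modules $M,N$ and let $\cL=(\cK\ot1)\,\rh^\varphi\,(\cK\ot1)\,\rh$. This is the composition
\[
  M^\varphi\ot N^\varphi\xrightarrow{\ \rh\ }N^\varphi\ot M^\varphi
  \xrightarrow{\cK\ot1}N\ot M^\varphi
  \xrightarrow{\ \rh^\varphi\ }M^\varphi\ot N
  \xrightarrow{\cK\ot1}M\ot N.
\]
The first and third maps are $U$-linear. The other two are $\coid$-linear by \eqref{eq:coideal}. The map $\Delta(\cK)\colon M^\varphi\ot N^\varphi\to M\ot N$ is $\coid$-linear as well. Hence
\[
  Z=\cL\,\Delta(\cK)^{-1}=\cL\,\Delta(J)^{-1}\,\Delta(\Xf)^{-1}
\]
commutes with the action of $\coid$ on $M\ot N$. By Lemma \ref{lem:rigid}, relation \eqref{eq:K2} will follow once $Z-1$ is shown to be raising.

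By \eqref{eq:DeltaT} we have $\rh\,\Delta(T_{w_0})=\Delta(T_{w_0})\,\rh=\flip\,(T_{w_0}\ot T_{w_0})\,\kappa^{-1}$. Multiply this on the right by $\Delta(T_{w_X})\Delta(\xi)^{-1}$. Note that $\kappa$ commutes with $T_{w_X}\ot T_{w_X}$, and that $\Delta(\xi)$ commutes with the weight zero operator $R_X$. So \eqref{eq:DeltaT} and \eqref{eq:Adxi} give
\[
  \rh\,\Delta(J)^{-1}=\flip\,(J^{-1}\ot J^{-1})\,\kappa^{\Theta}\,R_X^{-1}.
\]
Conjugation by $J\ot1$ takes $(\varphi\ot\id)(R)$ to $(\Phi\ot\id)(R)$. It takes $\kappa^{-\varphi}$ to $\kappa^{-\Theta}$, because $\varphi\,w_0w_X=\Theta$. Therefore
\begin{equation}\label{eq:leading}
\begin{aligned}
  \cL\,\Delta(J)^{-1}
  &=(\Xf J\ot1)\cdot(\varphi\ot\id)(R)\,\kappa^{-\varphi}\cdot(J^{-1}\ot\Xf)\,\kappa^\Theta\,R_X^{-1}\\
  &=(\Xf\ot1)\cdot(\Phi\ot\id)(R)\cdot\kappa^{-\Theta}(1\ot\Xf)\,\kappa^\Theta\cdot R_X^{-1}.
\end{aligned}
\end{equation}
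If $\mu\in Q_X^+$, then $(\Phi\ot\id)(R_\mu)=R_\mu$ by Lemma \ref{lem:Phi}. For every other $\mu\in Q^+$ this operator has weight $\mu-\Theta\mu\in Q^+\setminus\{0\}$. Modulo raising operators, the four factors in the last line of \eqref{eq:leading} are thus $1$, $R_X$, $1$ and $R_X^{-1}$, and $\Delta(\Xf)^{-1}$ is $1$. Hence $Z-1$ is raising, and \eqref{eq:K2} holds.

Finally, insert \eqref{eq:K2} into $\Delta(\cK)\,\rh=\rh\,\Delta(\cK)$ and cancel one factor $\rh$ on the right. This gives \eqref{eq:RE}. \qed

\subsection{Consequences}
Assumption $(\tau_0)$ of \cite[Section 7.1]{BK19} requires that $\tau_0(X)=X$, that $s\circ\tau=s\circ\tau_0$, and that $c_{\varphi(i)}=c_i$ and $s_{\tau_0(i)}=s_i$ for all $i\notin X$.

\begin{cor}\label{cor:K}
Under Assumption $(\tau_0)$, the element $\cK=\Xf\,\xi\,T_{w_X}^{-1}\,T_{w_0}^{-1}$ is a $\tau\tau_0$-universal K-matrix for $\coid$. For arbitrary $\bc\in\cC$ and $\bs\in\cS$, the same is true of the element $\varphi(\cK)\in\sU$ defined by $\varphi(\cK)_M=\cK_{M^\varphi}$.
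\end{cor}
\begin{proof}
The assumption gives $\gamma_{\varphi(i)}=\gamma_i$ and $s_{\varphi(i)}=s_i$. Hence $\varphi(B_i)=B_{\varphi(i)}$ and $\varphi(\coid)=\coid$. Replacing $b$ by $\varphi(b)$ in Theorem \ref{thm:main} yields \eqref{eq:K1}. For the second claim, evaluate the relations of Theorem \ref{thm:main} on $M^\varphi$ and on $M^\varphi\ot N^\varphi$.
\end{proof}

\begin{rema}
We now know that the left hand side of \eqref{eq:leading} is $\Delta(\Xf)$. By Proposition \ref{prop:X} one has $\kappa^{-\Theta}(1\ot\Xf_\mu)\kappa^\Theta=K_\mu\ot\Xf_\mu$, and this element commutes with $R_X$. So
\[
  \Delta(\Xf)=(\Xf\ot1)\cdot(\Phi\ot\id)(RR_X^{-1})\cdot\sum_{\mu\in Q^+}K_\mu\ot\Xf_\mu,
\]
which is \cite[Theorem 9.4]{BK19}.
\end{rema}

\end{document}
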